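\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The Exact Sobolev Range for a Boltzmann Equation]
{Moments and Regularity for a Boltzmann Equation: the Exact Sobolev Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Boltzmann equation with a bounded collision kernel in $\R^d$, $d\ge2$,
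for data with $\jp v^\beta f_0\in L^2_vH^\alpha_x$. Chen, Denlinger and Pavlovi\'c
proved local well-posedness and propagation of certain moments and derivatives when
$\alpha,\beta>\frac{d-1}2$. We prove that for non-negative data of any size the
equation is still well-posed at $\alpha=\frac{d-1}2$. In the whole resulting range,
moments and derivatives of every real order, in $x$ and in $v$, propagate without
loss along the free flow. For the constant kernel the range is exact among
$\alpha>0$, $\beta\ge0$: outside it, smooth non-negative solutions exhibit norm
inflation forward in time. At $\alpha=\frac{d-1}2$ the solution map is not uniformly
continuous, and the sign condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:boltz}
(\partial_t+v\cdot\nabla_x)f=Q(f,f),\qquad f(0)=f_0,
\end{equation}
for $t\ge0$ and $x,v\in\R^d$, $d\ge2$. The collision operator is $Q=Q^+-Q^-$, where
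\[
Q^+(f,g)=\iint\mathbf b\,f(v')g(v_*')\,d\omega\,dv_*,\qquad
Q^-(f,g)=f\,\nu[g],\qquad \nu[g]=\iint\mathbf b\,g(v_*)\,d\omega\,dv_* .
\]
The integrals are over $\mathbb S^{d-1}\times\R^d$, and
\[
v'=v+(\omega\cdot(v_*-v))\omega,\qquad v_*'=v_*-(\omega\cdot(v_*-v))\omega .
\]
The kernel $\mathbf b=\mathbf b\big(|v-v_*|,\omega\cdot\frac{v-v_*}{|v-v_*|}\big)$ is
any bounded, non-negative, measurable function. We measure the data by
\[
\|f\|_{H^{\alpha,\beta}}=\|\jp v^\beta\jp{\nabla_x}^\alpha f\|_{L^2_{x,v}},
\qquad\text{and we set}\qquad s_*=\tfrac{d-1}2 .
\]

Chen, Denlinger and Pavlovi\'c \cite{CDP1,CDP2} developed a local theory for
\eqref{eq:boltz} when $\alpha,\beta>s_*$. In \cite{CDP2} they proved persistence of
regularity and propagated a limited number of moments in $x$. For the constant kernel
they also propagated a limited, even number of derivatives in $v$. In three
dimensions, Chen, Shen and Zhang \cite{CSZ2} later obtained global solutions, with
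persistence of regularity for real exponents, for non-negative data with $\alpha>1$
which are small in the scaling-critical norm. In two dimensions there is a separate
scaling-critical theory in $L^2$ \cite{CDP3}.

Chen and Holmer \cite{CH} discovered that $s_*$ is a real threshold, although it lies
above the scaling exponent. For $d=3$, the constant kernel and
$\frac12<\alpha=\beta<1$, they showed that the solution map is not uniformly
continuous. Related results hold for soft potentials \cite{CSZ1} and hard spheres
\cite{CGSZ}. The mechanism in these works is norm \emph{deflation} forward in time,
which does not exclude forward bounds for non-negative solutions. At borderline
regularity, Hu, Liu, Peng and Zhou \cite{HLPZ} and Niesdroy \cite{Ni} treat small
data, for other kernels, in spaces modelled on $B^{(d-1)/p}_{p,1}$ or $W^{d-1,1}$.
Their proofs use the embedding of these spaces in $L^\infty(\R^{d-1})$, which is false
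for $H^{s_*}$. To our knowledge, the case $\alpha=s_*$ was open.

We determine the range of exponents exactly. For the constant kernel and $\alpha>0$,
$\beta\ge0$, the problem is locally well-posed in $H^{\alpha,\beta}$
\begin{center}
\begin{tabular}{ll}
for non-negative data & if and only if $\ \alpha\ge s_*$ and $\beta>s_*$,\\
for data of either sign & if and only if $\ \alpha>s_*$ and $\beta>s_*$.
\end{tabular}
\end{center}
The positive results hold for every bounded kernel. Throughout the same range we
prove the propagation theorems of \cite{CDP2} with no restriction on the order or on
the kernel.

At $\alpha=s_*$, velocity averaging places the collision frequency $\nu[f]$ in
$L^2_t\dot H^{d/2}_x$, which just fails to control $L^\infty_x$. So the loss term is
not a perturbation. We use its sign and move it to the linear part of the equation,
an idea going back to Kaniel and Shinbrot \cite{KS}. Derivatives of $f$ then meet
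$\nu[f]$ only through commutators, for which $\dot H^{d/2}$ is enough. The difficulty
is to recover the full half derivative of averaging for the damped equation, whose
damping is unbounded. This is done in Lemma \ref{lem:avg}, the main new estimate of
the paper. For the negative results we use the geometry of \cite{CH}, in which a bush
of fast tubes absorbs a slow bump. We let the absorption oscillate, so that it
roughens the bump.

\textbf{Organization of the paper.} Section \ref{sec:main} states the results, and
Section \ref{sec:est} collects the estimates on which they rest. Moments and
derivatives in $v$ are treated in Section \ref{sec:mts}, and derivatives in $x$ in
Section \ref{sec:pers}. We construct the solution map in Section \ref{sec:cont} and
the counterexamples in Section \ref{sec:ill}. Appendices \ref{app:A} and \ref{app:B}
prove the estimates of Section \ref{sec:est}. Appendix \ref{app:C} handles one
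borderline case of Section \ref{sec:mts}.

\section{Notation and Main Results}\label{sec:main}

\subsection{Notation}
Solutions are real-valued. We write $\T=\partial_t+v\cdot\nabla_x$,
$S(t)u=u(x-tv,v)$, $g^\sharp(t)=S(-t)g(t)$ and $\rho_g=\int g\,dv$. Fix a radial
$\chi\in C_c^\infty(\R^d;[0,1])$ which equals $1$ on $|\xi|\le1$ and $0$ on
$|\xi|\ge2$. Let $P_1=\chi(D_x)$ and $P_N=\chi(D_x/N)-\chi(2D_x/N)$ for
$N=2,4,\dots$. Sums over $J,K,L,N$ are dyadic. For $k,s\ge0$ we use, in either
variable, the standard equivalences \cite[\S4.2.2]{ET}
\begin{equation}\label{eq:equiv}
\|\jp y^ku\|_{H^s}^2\sim\|\jp y^k\jp\nabla^su\|_{L^2}^2
\sim\sum_NN^{2s}\|\jp y^kP_Nu\|_{L^2}^2 .
\end{equation}

For $\beta>s_*$, a compact interval $I$ and $g\in C(I;H^{0,\beta})$, put
\begin{gather*}
\|g\|_D=\Big\|\jp v^\beta\esssup_{t\in I}|g^\sharp|\Big\|_{L^2_{x,v}},\qquad
\|g\|_A=\sup_{\|a\|_{L^\infty}\le1}\Big\|\int a(v)g\,dv\Big\|_{L^2_I\dot H^{1/2}_x},\\
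\|g\|_Z=\|g\|_D+\|g\|_A,\qquad \|g\|_s^2=\sum_NN^{2s}\|P_Ng\|_Z^2 .
\end{gather*}
The averages exist when $\|g\|_D<\infty$, by \eqref{eq:str} below. Let
$X^{\alpha,\beta}(I)\subset C(I;H^{\alpha,\beta})$ be the Banach space with norm
$\|\cdot\|_\alpha$, and let $X^{\alpha,\beta}_T=X^{\alpha,\beta}([0,T])$. A
\emph{solution} is an element of $X^{s_*,\beta}_T$ which satisfies \eqref{eq:boltz} in
distributions. Proposition \ref{prop:bil} shows that $Q^\pm(f,f)$ make sense for such
$f$.

\subsection{Previous results}
In the present notation, the results which we extend read as follows.

\begin{theorem}[\cite{CDP1,CDP2}]\label{thm:CDP}
Let $\alpha,\beta>s_*$. Each $f_0\in H^{\alpha,\beta}$ has a unique local solution with
$f\in L^\infty_TH^{\alpha,\beta}$ and $Q(f,f)\in L^1_TH^{\alpha,\beta}$. Each of the
following properties passes from $f_0$ to $f(t)$:
\begin{enumerate}
\item[(i)] $f\in H^{\alpha+n,\beta+\sigma}$, for $n\in\mathbb N$ and $\sigma\ge0$;
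\item[(ii)] $\jp x^kf\in H^{\alpha,\beta-k}$ for all integers $1\le k\le n$, if
$n<\beta-s_*$;
\item[(iii)] $\jp{\nabla_v}^{2k}f\in H^{\alpha-2k,\beta}$ for all integers
$1\le k\le n$, if $2n<\alpha-s_*$ and $\mathbf b$ is constant;
\item[(iv)] $f\ge0$, if $\mathbf b$ is constant.
\end{enumerate}
\end{theorem}

These solutions belong to $X^{\alpha,\beta}_T$, by Lemma \ref{lem:avg} with $\nu=0$.
Our proofs do not use Theorem \ref{thm:CDP}.

\subsection{Main results of this paper}

\begin{theorem}\label{thm:lwp}
Let $\alpha\ge s_*$, $\beta>s_*$ and $R>0$. There is $T>0$ with the following property.
Let $\|f_0\|_{H^{\alpha,\beta}}\le R$, and assume $f_0\ge0$ if $\alpha=s_*$. Then
\eqref{eq:boltz} has a unique solution $f\in X^{\alpha,\beta}_T$, and
$\|f\|_\alpha\lesssim\|f_0\|_{H^{\alpha,\beta}}$. The map $f_0\mapsto f$ is continuous
from this set of data into $X^{\alpha,\beta}_T$. If $f_0\ge0$, then $f\ge0$.
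\end{theorem}

By uniqueness and iteration, a solution with $f_0\ge0$ is non-negative for as long as
it exists. In the next theorem $T<\infty$ is arbitrary, and the hypothesis is
\begin{equation}\tag{H}\label{H}
\alpha\ge s_*,\quad\beta>s_*,\quad f\in X^{\alpha,\beta}_T\text{ is a solution},\quad
\text{and } f\ge0\text{ if }\alpha=s_* .
\end{equation}

\begin{theorem}\label{thm:prop}
Assume \eqref{H}. All exponents below are real.
\begin{enumerate}
\item[(i)] If $f_0\in H^{\alpha_1,\beta_1}$ with $\alpha_1\ge\alpha$ and
$\beta_1\ge\beta$, then $f\in X^{\alpha_1,\beta_1}_T$.
\item[(ii)] If $\jp x^kf_0\in H^{s,\gamma}$ with $k>0$, $0\le s\le\alpha$ and
$0\le\gamma\le\beta$, then $\jp x^kf^\sharp\in C([0,T];H^{s,\gamma})$.
\item[(iii)] If $\jp{\nabla_v}^\ell f_0\in H^{s,\beta}$ with $\ell>0$ and
$0\le s\le\alpha$, then $\jp{\nabla_v}^\ell f^\sharp\in C([0,T];H^{s,\beta})$.
\end{enumerate}
\end{theorem}

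The exchange of exponents in Theorem \ref{thm:CDP} appears only on returning from
$f^\sharp$ to $f$. It can be continued until the exponent reaches zero.

\begin{corollary}
Assume \eqref{H}, and let $0<k\le\beta$ and $0<\ell\le\alpha$. If
$\jp x^kf_0\in H^{\alpha,\beta-k}$, then $\jp x^kf\in L^\infty_TH^{\alpha,\beta-k}$. If
$\jp{\nabla_v}^\ell f_0\in H^{\alpha-\ell,\beta}$, then
$\jp{\nabla_v}^\ell f\in L^\infty_TH^{\alpha-\ell,\beta}$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:prop} and \eqref{eq:equiv} with
$\jp x^k\lesssim_T\jp{x-tv}^k+\jp v^k$ and
$\jp\eta^\ell\lesssim_T\jp{\eta+t\xi}^\ell+\jp\xi^\ell$, where $(\xi,\eta)$ is dual to
$(x,v)$.
\end{proof}

Let $H^\infty=\bigcap_{\alpha,\beta}H^{\alpha,\beta}$, and call a solution
\emph{regular} if it is continuous with values in $H^\infty$. We say that \emph{norm
inflation} occurs in $H^{\alpha,\beta}$ if, for every $t\in(0,1]$ and $\varepsilon>0$,
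there is a regular solution on $[0,1]$ with
\[
f_0\in C_c^\infty(\R^{2d}),\qquad\|f_0\|_{H^{\alpha,\beta}}<\varepsilon,\qquad
\|f(t)\|_{H^{\alpha,\beta}}>1/\varepsilon .
\]

\begin{theorem}\label{thm:ill}
Let $\mathbf b$ be a positive constant, $\alpha>0$ and $\beta\ge0$.
\begin{enumerate}
\item[(i)] If $\alpha<s_*$ or $\beta\le s_*$, norm inflation occurs with non-negative
solutions.
\item[(ii)] If $\alpha=s_*$, norm inflation occurs with solutions of variable sign.
\item[(iii)] If $\alpha=s_*$, $\beta>s_*$ and $t\in(0,1]$, the map $f_0\mapsto f(t)$ is
not uniformly continuous in $H^{\alpha,\beta}$ on the non-negative data in any
neighborhood of $0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{thm:lwp} and \ref{thm:ill} give the classification stated in the
introduction. Well-posedness there includes a lifespan and a bound which depend only
on the norm of the data. As in \cite{CDP2}, uniqueness is asserted in an auxiliary
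space. We make no claim about the line $\alpha=0$.
\end{remark}

\section{Two Lemmas and Two Propositions}\label{sec:est}

Let $\beta>s_*$, and let $I=[t_0,t_1]\subset[0,T]$ have length at most $1$. Fix
$\kappa\in(0,\frac14]$ with $s_*+\frac\kappa2<\beta$, and define
\[
\theta=\frac{1-\kappa}{2d},\qquad\frac1p=\frac12+\theta,\qquad
\frac1r=\frac12-\theta,\qquad\frac1q=d\theta<\frac12 .
\]
The Strichartz estimate of Castella and Perthame \cite{CP} states, for these
exponents, that $\|S(t)u\|_{L^q_tL^r_xL^p_v}\lesssim\|u\|_{L^2_{x,v}}$. Since
$\beta>d/r$, we also have $\|u\|_{L^1_v}\lesssim\|\jp v^\beta u\|_{L^p_v}$.

Let $\vartheta$ be the angle between $\omega$ and $v-v_*$, and put
$\cs=|\cos\vartheta|$, $\sn=\sin\vartheta$. Then
\begin{equation}\label{eq:geom}
|v-v'|=\cs\,|v'-v_*'|,\qquad|v-v_*'|=\sn\,|v'-v_*'| .
\end{equation}
Thus $\Sigma=\jp{v'}+\cs\jp{v_*'}$ satisfies $|v-v'|\le\Sigma$ and $\jp v\le2\Sigma$.
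A \emph{weight} is a function $w=m\jp v^\beta$, where $m(t,x,v)\ge1$ is constant along
free characteristics and, for $t\in[0,T]$,
\begin{equation}\label{eq:weight}
m(t,x+y,v)\le C\jp y^Cm(t,x,v),\qquad w\le C(m'+m_*')\Sigma^\beta .
\end{equation}
Here $m'=m(t,x,v')$ and $m'_*=m(t,x,v'_*)$. Constants below depend on $w$ only through
$C$. Replacing $\jp v^\beta|g^\sharp|$ by $|(wg)^\sharp|$ in the definition of $D$, and
leaving $A$ unchanged, defines the norms $D_w$, $Z_w$ and $\|\cdot\|_{s,w}$. We also set
\begin{gather*}
\|F\|_{\N_w}=\|wF\|_{L^1_IL^2_{x,v}},\qquad
\|F\|_{\N^s_w}^2=\sum_NN^{2s}\|P_NF\|_{\N_w}^2,\\
|g(t)|_{s,w}^2=\sum_NN^{2s}\|wP_Ng(t)\|_{L^2}^2 .
\end{gather*}
We drop the subscript $w$ when $m=1$. Since $|wg|$ lies below a free solution whose
$L^2$ norm is $\|g\|_{D_w}$,
\begin{equation}\label{eq:str}
\|wg\|_{L^q_IL^r_xL^p_v}+\|wg\|_{L^2_vL^\infty_IL^2_x}\lesssim\|g\|_{D_w}.
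\end{equation}

The first lemma is a form of Young's inequality for the gain term; compare \cite{ACG}.
It is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:young}
Let $p_1,p_2\in[1,2]$ with $\frac1{p_1}+\frac1{p_2}=\frac32$, and let
$\lambda=\lambda(\cs)\ge0$. Then
\[
\Big\|\iint\lambda F(v')G(v_*')\,d\omega\,dv_*\Big\|_{L^2_v}\lesssim
\|F\|_{L^{p_1}}\|G\|_{L^{p_2}}\int_0^\pi\lambda\,\cs^{-d/p_2'}\,\sn^{d-2-d/p_1'}\,d\vartheta .
\]
\end{lemma}

The second extends the averaging lemma of \cite{GLPS} to transport with unbounded
damping. It is proved in Appendix \ref{app:B}. Write
$\|V\|_{\mathcal H}=\||\xi|^{1/2}\jp\xi^{s_*}\hat V\|_{L^2}$.

\begin{lemma}\label{lem:avg}
Suppose $0\le\nu(t,x,v)\le V(t,x)$ with $V\in L^2_I\mathcal H$. If
$g\in C(I;H^{0,\beta})$ and $(\T+\nu)g=F$, then
\[
\|g\|_{Z_w}\lesssim\big(1+|I|^{1/4}\|V\|_{L^2_I\mathcal H}\big)^{1/2}
\big(\|wg(t_0)\|_{L^2}+\|F\|_{\N_w}\big).
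\]
\end{lemma}

The bilinear estimates are also proved in Appendix \ref{app:A}. That the gain term
needs less regularity than the loss term is known from \cite{Ar,CH,CSZ2}.

\begin{proposition}\label{prop:bil}
Let $0\le s\le\min(s_1,s_2)$ and $s_1+s_2\ge s+s_*$. Then
\begin{gather}
\|Q^+(f,g)\|_{\N^s}\lesssim|I|^\kappa\|f\|_{s_1}\|g\|_{s_2},\qquad
\|Q^+(f,f)\|_{\N^s_w}\lesssim|I|^\kappa\|f\|_{s_1,w}\|f\|_{s_2},\label{eq:gain}\\
\|Q^-(f,g)\|_{\N^s}\lesssim|I|^{1/2}\|f\|_{s_1}\|g\|_{s_2}
\qquad\text{unless }(s_1,s_2)=(s,s_*),\label{eq:loss}\\
\Big(\sum_NN^{2s}\big\|[P_N,\nu[g]]f\big\|_{\N_w}^2\Big)^{1/2}
\lesssim|I|^{1/2}\|f\|_{s,w}\|g\|_{\max(s,s_*)},\label{eq:comm}\\
\|P_NQ^+(f,f)\|_\N+\big\|[P_N,\nu[f]]f\big\|_\N
\lesssim|I|^\kappa\|f\|_{s_*}\sum_{L\ge N/8}\|P_Lf\|_Z .\label{eq:tame}
\end{gather}
\end{proposition}

\begin{proposition}\label{prop:lin}
Assume \eqref{H} and let $\cL=\T+\nu[f]$. Let $0\le s\le\alpha$, and let
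$|I|^\kappa\|f\|_\alpha$ be sufficiently small. Then, for $g\in C(I;H^{0,\beta})$,
\begin{align}
\|g\|_{Z_w}&\lesssim\|wg(t_0)\|_{L^2}+\|\cL g\|_{\N_w},\label{eq:lin0}\\
\|g\|_{s,w}&\lesssim|g(t_0)|_{s,w}+\|\cL g\|_{\N^s_w}
\qquad\text{if }\|g\|_{s,w}<\infty.\label{eq:lin}
\end{align}
\end{proposition}

\begin{proof}
If $\alpha=s_*$, then $0\le\nu[f]\le C\rho_f$ and
$\|\rho_f\|_{L^2_I\mathcal H}\lesssim\|f\|_{s_*}$, so Lemma \ref{lem:avg} gives
\eqref{eq:lin0}. If $\alpha>s_*$, Bernstein's inequality gives
$\sup_v\|\nu[f]\|_{L^2_IL^\infty_x}\lesssim\|f\|_\alpha$. Integration along
characteristics then bounds $\|g\|_{D_w}$ by the right side of \eqref{eq:lin0}. By
\eqref{eq:str}, $\|\nu[f]g\|_{\N_w}\lesssim\|g\|_{D_w}$, and we apply Lemma
\ref{lem:avg} with $\nu=0$.

For \eqref{eq:lin}, apply \eqref{eq:lin0} to $P_Ng$, using
$\cL P_Ng=P_N\cL g-[P_N,\nu[f]]g$. Sum in $N$ and absorb the commutator by
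\eqref{eq:comm}.
\end{proof}

Under \eqref{H}, the interval $[0,T]$ splits into intervals on which
$|I|^\kappa\|f\|_\alpha$ is as small as we please. Their number is controlled by $T$ and
the norm of $f$ in $X^{\alpha,\beta}_T$. We call them \emph{short}. In Sections
\ref{sec:mts} and \ref{sec:pers} we argue on one short interval, and the result on
$[0,T]$ follows by iteration.

\section{Moment Bounds and Derivatives in Velocity}\label{sec:mts}

\subsection{Moments in $x$ and $v$}\label{ssec:mts}

\begin{proposition}\label{prop:mts}
Assume \eqref{H}. For $0\le s\le\alpha$ and any weight $w$, we have
$\|f\|_{s,w}\le C|f(0)|_{s,w}$ on $[0,T]$. The constant depends on $f$ only through
$\|f\|_\alpha$.
\end{proposition}

\begin{proof}
The functions $w_n=\min(m,n)\jp v^\beta$ are weights, uniformly in $n\ge1$. Indeed, the
second inequality in \eqref{eq:weight} follows from the one for $m$ if
$m',m_*'\le n$, and from $\jp v\le2\Sigma$ otherwise. Also $\|f\|_{s,w_n}<\infty$.
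Since $\cL f=Q^+(f,f)$, \eqref{eq:lin} and \eqref{eq:gain} give
\[
\|f\|_{s,w_n}\lesssim|f(t_0)|_{s,w_n}+|I|^\kappa\|f\|_\alpha\|f\|_{s,w_n}.
\]
Absorb the last term, iterate, and let $n\to\infty$.
\end{proof}

For almost every $(x,v)$, the function $(P_Nf)^\sharp$ is continuous in $t$, because
$P_NQ(f,f)\in\N$. So, by dominated convergence, $\|f\|_{s,w}<\infty$ implies that
$f^\sharp$ is continuous in time in the corresponding weighted space.

\begin{proof}[Proof of Theorem \ref{thm:prop}(ii)]
Put $y=\jp{x-tv}$, $j=\beta-\gamma$ and $m=1+y^k\jp v^{-j}$. By \eqref{eq:equiv} and
Proposition \ref{prop:mts}, it is enough to check that $m\jp v^\beta$ is a weight.
Since $\jp v\le2\Sigma$, this reduces to
\[
y^k\lesssim(m'+m_*')\Sigma^j .
\]
We have $y\le y'+t|v-v'|$ and $(y')^k\le m'\Sigma^j$. If $k\le j$, then
$(t|v-v'|)^k\le T^k\Sigma^j$. If $k>j$, then \eqref{eq:geom} gives
$t|v-v'|\le y'+\cs y_*'$, and
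$(\cs y_*')^k\le m_*'\cs^j\jp{v_*'}^j\le m_*'\Sigma^j$.
\end{proof}

\subsection{Derivatives in $v$}\label{ssec:v}
Here we prove Theorem \ref{thm:prop}(iii), except when $s=\alpha=s_*$. That case is in
Appendix \ref{app:C}. We use Galilean invariance, so that the kernel is never
differentiated.

Let $\Gamma_hg=g(t,x-th,v-h)$. This operator translates $g^\sharp$ in $v$ and commutes
with $\T$ and $P_N$. Its norm on each of $Z$, $\N$ is $O(\jp h^\beta)$, and
$\Gamma_hQ^\pm(f,g)=Q^\pm(\Gamma_hf,\Gamma_hg)$. For $J\ge1$ let
$k_J(h)=J^d\check\chi(Jh)$, and define
\[
\Pi_J=\int k_J(h)\Gamma_h\,dh,\qquad\Pi_{1/2}=0,\qquad R_J=1-\Pi_J .
\]
Thus $(\Pi_Jg)^\sharp=\chi(D_v/J)g^\sharp$. Put $e_J=\|R_Jf\|_s$ and
$d_J=\|(R_Jf)(t_0)\|_{H^{s,\beta}}$. Since $\ell>0$, \eqref{eq:equiv} gives
\begin{equation}\label{eq:dJ}
\sum_{J\ge1/2}J^{2\ell}d_J^2\sim\|\jp{\nabla_v}^\ell f^\sharp(t_0)\|_{H^{s,\beta}}^2 .
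\end{equation}

Fix $J\ge4$, and write $f=u+z$ with $u=\Pi_{J/4}f$. Then $R_Ju=0$. Moreover
$R_JQ^\pm(u,u)=0$. To see this, write it as a superposition of the functions
$Q^\pm(\Gamma_{h_1}f,\Gamma_{h_2}f)$. The kernel of this superposition has Fourier
transform $\big(1-\chi(\frac{\eta_1+\eta_2}J)\big)\chi(\frac{4\eta_1}J)\chi(\frac{4\eta_2}J)=0$.
Consequently
\begin{equation}\label{eq:RJ}
\begin{aligned}
\cL R_Jf={}&R_J\big(Q^+(z,f)+Q^+(u,z)-Q^-(f,z)\big)+Q^-(R_Jf,z)\\
&+\int k_J(h)\,Q^-(\Gamma_hz,\Gamma_hu-u)\,dh .
\end{aligned}
\end{equation}
By \eqref{eq:gain} and \eqref{eq:loss}, the first line is
$O(|I|^\kappa\|f\|_\alpha e_{J/4})$ in $\N^s$. For the second line, let
$\epsilon=\frac1{2(\ell+1)}$ and use \eqref{eq:loss} with
\[
s_1=(1-\epsilon)s+\epsilon\alpha,\qquad s_2=\epsilon s+(1-\epsilon)\alpha .
\]
In both uses of \eqref{eq:loss}, the excluded pair arises only if $s=\alpha=s_*$.

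Let $\Delta_L=R_{L/2}-R_L$, so that $u=\sum_{1\le L\le J/4}\Pi_{2L}\Delta_Lf$. The mean
value theorem, applied to $k_{2L}$, gives for every $\sigma\ge0$
\begin{equation}\label{eq:mvt}
\|\Gamma_hu-u\|_\sigma\lesssim|h|\jp h^\beta\sum_{1\le L\le J/4}L\|\Delta_Lf\|_\sigma .
\end{equation}
By H\"older's inequality,
$\|z\|_{s_1}\lesssim e_{J/4}^{1-\epsilon}\|f\|_\alpha^\epsilon$ and
$\|\Delta_Lf\|_{s_2}\lesssim(e_{L/2}+e_L)^\epsilon\|f\|_\alpha^{1-\epsilon}$. Hence
\eqref{eq:lin} yields
\[
e_J\lesssim d_J+|I|^\kappa\|f\|_\alpha
\Big(e_{J/4}+e_{J/4}^{1-\epsilon}\sum_{1/2\le L\le J/4}\frac LJ\,e_L^\epsilon\Big).
\]
Multiply by $J^\ell$, and use $\epsilon\ell\le\frac12$ and
$a^{1-\epsilon}b^\epsilon\le a+b$. This gives
\[
J^\ell e_J\lesssim J^\ell d_J+|I|^\kappa\|f\|_\alpha
\sum_{1/2\le L\le J/4}(L/J)^{1/2}L^\ell e_L .
\]
Take the $\ell^2$ norm over $4\le J\le J_0$ and absorb, noting that
$e_{1/2},e_1,e_2\lesssim\|f\|_\alpha$. Letting $J_0\to\infty$, we obtain
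$\sum J^{2\ell}e_J^2<\infty$. Each $(R_Jf)^\sharp$ is continuous in $H^{s,\beta}$, with
norm $O(e_J)$. By \eqref{eq:dJ}, $\jp{\nabla_v}^\ell f^\sharp\in C(I;H^{s,\beta})$. \qed

\section{Persistence of Regularity}\label{sec:pers}

\begin{proposition}\label{prop:pers}
Assume \eqref{H}, and let $1\le\lambda_N\le\lambda_{2N}\le C_0\lambda_N$. Then on $[0,T]$
\[
\sum_N\lambda_N^2N^{2\alpha}\|P_Nf\|_Z^2\le
C\sum_N\lambda_N^2N^{2\alpha}\|P_Nf_0\|_{H^{0,\beta}}^2 .
\]
The constant depends on $f$ and $(\lambda_N)$ only through $\|f\|_\alpha$ and $C_0$.
\end{proposition}

\begin{proof}
Replacing $\lambda_N$ by $\min(\lambda_N,n)$, we may assume that the left side is
finite. Since $\cL P_Nf=P_NQ^+(f,f)-[P_N,\nu[f]]f$, \eqref{eq:lin0} and
\eqref{eq:tame} give
\[
\|P_Nf\|_Z\lesssim\|P_Nf(t_0)\|_{H^{0,\beta}}
+|I|^\kappa\|f\|_\alpha\sum_{L\ge N/8}\|P_Lf\|_Z .
\]
For $L\ge N/8$ we have $\lambda_NN^\alpha\le C_0^3(N/L)^\alpha\lambda_LL^\alpha$. By
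Young's inequality for sequences, the last term is absorbed after summation in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}(i)]
The function $\jp v^{\beta_1}$ is a weight, because $\jp v\le\jp{v'}+\jp{v_*'}$.
Proposition \ref{prop:mts} gives $f\in X^{\alpha,\beta_1}_T$. Now apply Proposition
\ref{prop:pers} with $\beta_1$ in place of $\beta$ and $\lambda_N=N^{\alpha_1-\alpha}$.
The resulting bound depends on $f$ only through $\|f\|_\alpha$ and
$\|f_0\|_{H^{\alpha_1,\beta_1}}$.
\end{proof}

\section{Existence and Continuity of the Solution Map}\label{sec:cont}

We begin with regular solutions. Let $Y=L^1(\R^d_v;C_0(\R^d_x))$.

\begin{lemma}\label{lem:reg}
The operators $Q^\pm$ are bounded from $Y\times Y$ to $Y$. Each $f_0\in H^\infty$ has a
unique regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then
$\|f(t)\|_Y$ is unbounded. If $f_0\ge0$, then $f\ge0$.
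\end{lemma}

\begin{proof}
The first claim holds because $(v,v_*)\mapsto(v',v_*')$ preserves measure. Take
$n,\gamma>d/2$ with $n$ an integer, so that $H^{n,\gamma}\subset L^1_vH^n_x\subset Y$.
The product estimate
$\|ab\|_{H^n}\lesssim\|a\|_{L^\infty}\|b\|_{H^n}+\|a\|_{H^n}\|b\|_{L^\infty}$ gives
\[
\|Q^\pm(f,f)\|_{L^1_vH^n_x}\lesssim\|f\|_Y\|f\|_{L^1_vH^n_x}.
\]
By \eqref{eq:geom} and $\max(\cs,\sn)\ge2^{-1/2}$, we have
$\jp v\lesssim\sn\jp{v'}+\cs\jp{v_*'}$. So the product estimate and Lemma
\ref{lem:young}, with $(p_1,p_2,\lambda)=(2,1,\sn^\gamma)$ and $(1,2,\cs^\gamma)$, give
\[
\|Q^\pm(f,g)\|_{H^{n,\gamma}}\lesssim
\|f\|_{H^{n,\gamma}}\|g\|_{L^1_vH^n_x}+\|f\|_{L^1_vH^n_x}\|g\|_{H^{n,\gamma}} .
\]
The group $S(t)$ is isometric on these spaces. Picard iteration gives a unique local
solution in $H^{n,\gamma}$. Two applications of Gronwall's lemma continue it, for all
$n$ and $\gamma$, as long as it is bounded in $Y$. It lies in every
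$X^{\alpha,\beta}_T$ with $T<T^*$, by Lemma \ref{lem:avg} with $\nu=0$.

Let $f_0\ge0$, and let $f_-$ be the negative part of $f$. Then
$(\T+\nu[f])f\ge-Q^+(f_-,|f|)-Q^+(|f|,f_-)$, and $\nu[f]$ is bounded on compact time
intervals. Thus $\|f_-(t)\|_Y\le C\int_0^t\|f_-\|_Y$, and $f_-=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
\emph{Step 1: regular data.} Let $f_0\in H^\infty$ satisfy the hypotheses, and take
$I=[0,t]$ with $t<\min(1,T^*)$. By \eqref{eq:lin} and \eqref{eq:gain}, there are
$c,C>0$ such that
\[
t^\kappa\|f\|_\alpha\le c\quad\Longrightarrow\quad
\|f\|_\alpha\le C\|f_0\|_{H^{\alpha,\beta}} .
\]
For a regular solution, $\|f\|_\alpha$ is continuous in $t$ and bounded as $t\to0$.
Choose $T<1$ with $2CRT^\kappa\le c$. By continuity, the bound on the right holds for
all $t<\min(T,T^*)$. Theorem \ref{thm:prop}(i) then bounds $f$ in $H^{d,d}\subset Y$ on
that interval. Hence $T^*>T$.

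\emph{Step 2: differences.} Let $f$ satisfy \eqref{H}, and let
$\tilde f\in X^{\alpha,\beta}_T$ be any solution. Then $u=\tilde f-f$ solves
\[
\cL u=Q^+(u,\tilde f)+Q^+(f,u)-Q^-(\tilde f,u).
\]
Apply \eqref{eq:lin}, \eqref{eq:gain} and \eqref{eq:loss} with $s=0$. In
\eqref{eq:loss} the pair is $(s_1,s_2)=(\alpha,0)$, which is allowed. Absorbing and
iterating, we find
\begin{equation}\label{eq:lip}
\|\tilde f-f\|_0\le C\big(T,\|f\|_\alpha,\|\tilde f\|_\alpha\big)\,
\|\tilde f(0)-f(0)\|_{H^{0,\beta}} .
\end{equation}

\emph{Step 3: limits.} Let $f_n$ satisfy \eqref{H}, with $\|f_n\|_\alpha$ bounded and
$f_n(0)\to f_0$ in $H^{\alpha,\beta}$. We control high frequencies as in \cite{KT}. The
data form a precompact set, so there is a sequence $\lambda_N\uparrow\infty$ with
$1\le\lambda_N\le\lambda_{2N}\le2\lambda_N$ and
\[
\sup_n\sum_N\lambda_N^2N^{2\alpha}\|P_Nf_n(0)\|_{H^{0,\beta}}^2<\infty .
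\]
By Proposition \ref{prop:pers}, for every $N$,
\[
\|f_n-f_{n'}\|_\alpha\lesssim N^\alpha\|f_n-f_{n'}\|_0+\lambda_N^{-1}.
\]
With \eqref{eq:lip}, this shows that $f_n$ converges in $X^{\alpha,\beta}_T$. The limit
is a solution, by Proposition \ref{prop:bil} with $s=0$.

Any admissible $f_0$ is a limit of admissible data in $H^\infty$, obtained by
mollifying in $x$ and truncating in $v$. These operations preserve non-negativity.
Steps 1 and 3 therefore give existence, the bound and non-negativity. Step 2 gives
uniqueness, and a second use of Step 3 gives continuity.
\end{proof}

\section{Norm Inflation}\label{sec:ill}

In this section $\mathbf b$ is constant. After multiplying $f$ by a constant, we may
assume that $\nu[f]=\rho_f$. For a Gaussian $\mu(v)=e^{-c|v|^2}$ and a set
$E\subset\R^d$, we shall use
\begin{equation}\label{eq:set}
\sup_v\iint\mu(v_*)\big(1_E(v')+1_E(v_*')+1_E(v_*)\big)\,d\omega\,dv_*\lesssim|E|^{1/d}.
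\end{equation}
To prove it we may assume $|E|\le1$. In the first term, integrate out the part of
$v_*$ orthogonal to $\omega$. This leaves the integral of $1_E$ over lines through $v$,
which is $C\int_E|v-y|^{1-d}dy$. In the second, integrate out $v_*\cdot\omega$. This
leaves the integral over hyperplanes through $v$, which is $C\int_E|v-y|^{-1}dy$. Both
are $O(|E|^{1/d})$, and so is the third term.

\subsection{A background with prescribed density}
Let $\phi,\psi\in C_c^\infty(\R^d)$, where $\psi\ge0$ has integral $1$ and is supported
in $|v|\ge1$. Let $\chi_1\in C_c^\infty(\R;[0,1])$ equal $1$ on $[-2,2]$. Write
$x^\perp$ for the projection of $x$ onto $v^\perp$. For $M\ge1$ define
\[
g_0^M(x,v)=\phi(Mx^\perp)\,\chi_1\Big(\frac{x\cdot v}{|v|^2}\Big)\psi(v),\qquad
\Phi(y)=\int\phi(y^\perp)\psi(v)\,dv .
\]
This is a continuous version of the bushes in \cite{CH,CGSZ}, with an arbitrary
cross-section $\phi$.

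\begin{lemma}\label{lem:bush}
For large $M$, the regular solution $g^M$ with data $g^M_0$ exists on $[0,1]$ and
satisfies $|g^M|\lesssim e^{-|v|^2}$. As $M\to\infty$, $\rho_{g^M}(t,y/M)\to\Phi(y)$,
uniformly for $t\in[0,1]$ and bounded $y$.
\end{lemma}

\begin{proof}
Constants may depend on $\phi$ and $\psi$. Let $\mu=e^{-|v|^2}$ and
\[
G=S(t)g_0^M=\phi(Mx^\perp)\,\chi_1\big(x\cdot v/|v|^2-t\big)\psi(v).
\]
For bounded $y$ and large $M$, we have $\rho_G(t,y/M)=\Phi(y)$. So it suffices to prove
\[
|g^M-G|\lesssim W:=\mu\,(\epsilon+1_{|v|\le\epsilon}),\qquad\epsilon=M^{-1/3}.
\]

We have $|G|\lesssim\mu1_{E_x}$, where
$E_x=\{v\in\operatorname{supp}\psi:|x^\perp|\le C/M\}$ has measure
$O(\jp{Mx}^{1-d})$. By $\mu'\mu_*'=\mu\mu_*$ and \eqref{eq:set}, it follows that
$|Q(G,G)|\lesssim\jp{Mx}^{-1/2}\mu$. Also
$\int_0^1\jp{M(x-\tau v)}^{-1/2}d\tau\lesssim\min(1,(M|v|)^{-1/2})$. Therefore
\[
\int_0^tS(t-\tau)|Q(G,G)|\,d\tau\le C_1W .
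\]
Next, \eqref{eq:set} gives $Q^\pm(W,\mu)+Q^\pm(\mu,W)\lesssim W$. It also gives
$Q^\pm(W,W)\lesssim\epsilon W$, once we note that $|v'|,|v_*'|\le\epsilon$ forces
$|v_*|\le2\epsilon$, and that $\epsilon^d\le\epsilon^2$. Hence
$|k|\le2C_1e^{\lambda t}W$ implies
\[
\int_0^tS(t-\tau)|Q(G+k,G+k)|\,d\tau\le
C_1W+\frac{C_2}\lambda\big(1+2C_1e^\lambda\epsilon\big)\,2C_1e^{\lambda t}W .
\]
For $\lambda=4C_2$ and large $M$, the right side is at most $2C_1e^{\lambda t}W$. So
all Picard iterates starting from $G$ stay within $2C_1e^{\lambda t}W$ of $G$. They are
bounded in $Y$, and hence converge in $C([0,1];Y)$. By uniqueness in $Y$ and Lemma
\ref{lem:reg}, the limit is the regular solution.
\end{proof}

The function $\tilde g^M=M^{-d}g^M(t,x/M,v/M)$ is also a regular solution, and
$\rho_{\tilde g^M}(t,y)=\rho_{g^M}(t,y/M)$. Let $[\phi]_\alpha$ be the supremum of the
$H^\alpha$ norms of the restrictions of $\phi$ to hyperplanes through $0$. For fixed
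$v$, both initial data are tensor products on $v^\perp\times\R v$. Moreover
$\|\chi_1(\cdot/|v|)\|_{H^\alpha(\R)}\lesssim|v|^{1/2}$ for $|v|\ge1$. It follows that
\begin{equation}\label{eq:size}
\begin{aligned}
\|g^M_0\|_{H^{\alpha,\beta}}&\le CM^{\alpha-s_*}[\phi]_\alpha\,\||v|^{\beta+1/2}\psi\|_{L^2},\\
\|\tilde g^M_0\|_{H^{\alpha,\beta}}&\le CM^{\beta-s_*}[\phi]_\alpha\,\||v|^{\beta+1/2}\psi\|_{L^2},
\end{aligned}
\end{equation}
with $C$ independent of $M$, $\phi$ and $\psi$.

\subsection{Slow test particles}
Fix a smooth $\zeta\ge0$, supported in the unit ball, with $\|\zeta\|_{L^2}=1$. Put
$\zeta_\delta(v)=\delta^{-d/2}\zeta(v/\delta)$.

\begin{lemma}\label{lem:test}
Let $g$ be a regular solution on $[0,1]$ with $|g|\lesssim\mu$ for some Gaussian $\mu$,
and let $\varphi\in C_c^\infty(\R^d)$. For small $\delta$, the regular solution
$f^\delta$ with data $g(0)+\varphi(x)\zeta_\delta(v)$ exists on $[0,1]$. As
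$\delta\to0$, uniformly in $x$,
\[
\int(f^\delta)^\sharp(t,x,v)\,\zeta_\delta(v)\,dv\to
\varphi(x)\exp\Big(-\int_0^t\rho_g(\tau,x)\,d\tau\Big).
\]
\end{lemma}

\begin{proof}
We have $\|\varphi\zeta_\delta\|_Y\lesssim\delta^{d/2}$. By Gronwall's lemma and Lemma
\ref{lem:reg}, $f^\delta$ exists on $[0,1]$, and $k=f^\delta-g$ satisfies
$\|k\|_Y\lesssim\delta^{d/2}$. It solves
\[
(\T+\rho_g+\rho_k)k=F:=Q^+(k,g)+Q^+(g,k)+Q^+(k,k)-g\rho_k .
\]
The change of variables $(v,v_*)\mapsto(v',v_*')$ and \eqref{eq:set} give
\[
\int_{|v|\le\delta}\sup_x|F|\,dv\lesssim\delta\|k\|_Y+\|k\|_Y^2=o(\delta^{d/2}).
\]
Solve for $k$ along characteristics and integrate against $\zeta_\delta$. The
contribution of $F$ tends to $0$. The contribution of the data has the stated limit,
because $\rho_k\to0$ uniformly and $\rho_g$ is Lipschitz in $x$. Finally,
$\int|g^\sharp|\zeta_\delta\,dv\lesssim\delta^{d/2}$.
\end{proof}

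\subsection{Proof of Theorem \ref{thm:ill}}
Fix $t$ and $\varepsilon$. We apply Lemma \ref{lem:test} either to $\tilde g^M$ and
$\varphi$, or to $g^M$ and $M^{d/2-\alpha}\varphi(M\,\cdot)$. The latter rescaling
preserves the $\dot H^\alpha$ norm and does not increase the $H^\alpha$ norm. The
integral in Lemma \ref{lem:test} has $H^\alpha$ norm at most
$\|f^\delta(t)\|_{H^{\alpha,\beta}}$. By Lemma \ref{lem:bush} and lower semicontinuity,
in both cases
\begin{equation}\label{eq:key}
\begin{aligned}
\limsup_{\delta\to0}\|f^\delta(0)\|_{H^{\alpha,\beta}}
&\le\|g(0)\|_{H^{\alpha,\beta}}+\|\varphi\|_{H^\alpha},\\
\liminf_{M\to\infty}\,\liminf_{\delta\to0}\|f^\delta(t)\|_{H^{\alpha,\beta}}
&\ge\|\varphi e^{-t\Phi}\|_{\dot H^\alpha}.
\end{aligned}
\end{equation}
If $\phi,\varphi\ge0$, then $f^\delta\ge0$. Fix a smooth non-zero $\varphi_0\ge0$,
supported in the unit ball, with $\|\varphi_0\|_{H^\alpha}<\varepsilon/2$.

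\emph{Part (i).} Take $\varphi=\varphi_0$. As $n\to\infty$, the functions
$\varphi e^{-t(1+\cos ny_1)}$ have no subsequence which converges strongly in $L^2$.
Since $\alpha>0$, Rellich's theorem shows that their $\dot H^\alpha$ norms tend to
infinity. Fix $n$ for which this norm exceeds $1/\varepsilon$, and put
$\phi=\chi(y)(1+\cos ny_1)\ge0$.

If $\psi$ is supported in a cone about $e_d$ whose aperture tends to $0$, then
$\Phi\to1+\cos ny_1$ uniformly on the unit ball. By lower semicontinuity, we can fix
such a cone so that $\|\varphi e^{-t\Phi}\|_{\dot H^\alpha}>1/\varepsilon$ for every
admissible $\psi$ supported in it. Choose one of them, $\psi_0$, with support in
$1\le|v|\le2$.

If $\alpha<s_*$, take $\psi=\psi_0$ and $g=g^M$. By \eqref{eq:size},
$\|g^M_0\|_{H^{\alpha,\beta}}\to0$. If $\beta\le s_*$, take $g=\tilde g^M$ and
\[
\psi(v)=\frac1m\sum_{j=1}^m4^{-jd}\psi_0(4^{-j}v).
\]
Then $\||v|^{\beta+1/2}\psi\|_{L^2}\le\||v|^{d/2}\psi\|_{L^2}=Cm^{-1/2}$. For large $m$,
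\eqref{eq:size} gives $\|\tilde g^M_0\|_{H^{\alpha,\beta}}<\varepsilon/2$ for all $M$.
In either case \eqref{eq:key} concludes the proof.

\emph{Part (ii).} Fix any admissible $\psi$, and let
$\phi_m=\frac1m\sum_{j=1}^m\chi(2^jy)$. The Fourier transform of the restriction of
$\phi_m$ to a hyperplane through $0$ is bounded by
$Cm^{-1}\min(1,|\xi|^{1-d},2^m|\xi|^{-d})$. Hence $[\phi_m]_{s_*}\lesssim m^{-1/2}$. Take
\[
g=g^M,\qquad\phi=a\phi_m,\qquad\varphi=2^{m/2}\varphi_0(2^m\,\cdot),
\]
where $a\in\R$. Then $\|\varphi\|_{H^{s_*}}<\varepsilon/2$, and $\Phi=a$ on the support
of $\varphi$. So
\[
\|g_0^M\|_{H^{s_*,\beta}}\lesssim|a|m^{-1/2},\qquad
\|\varphi e^{-t\Phi}\|_{\dot H^{s_*}}=e^{-ta}\|\varphi_0\|_{\dot H^{s_*}} .
\]
Choose $a$ large and negative, then $m$ large, and use \eqref{eq:key}.

\emph{Part (iii).} Take $a=1$ in the last construction. Compare $f^\delta$ with the
solution given by Lemma \ref{lem:test} for the same test particles and $g=0$. For
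large $m$, both data are non-negative and have norm less than $\varepsilon$, and they
differ by $O(m^{-1/2})$. By the argument for \eqref{eq:key}, for large $M$ and small
$\delta$ the solutions differ at time $t$ by at least
$\frac12(1-e^{-t})\|\varphi_0\|_{\dot H^{s_*}}$. This is independent of $m$. \qed

\appendix

\section{Bilinear Estimates}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:young}]
Let $F,G,H\ge0$. Pairing with $H$ and changing variables gives
\[
\iiint\lambda F(v)G(v_*)H(v')\,d\omega\,dv_*\,dv .
\]
Write $d\omega=\sn^{d-2}d\vartheta\,de$, where $e$ is a unit vector orthogonal to
$v-v_*$, and fix $\vartheta$. For fixed $v$, the image of $de\,dv_*$ under
$(e,v_*)\mapsto v'-v$ is rotation invariant, and $|v'-v|=\cs|v_*-v|$. So this image is
$C\cs^{-d}$ times Lebesgue measure. In the same way, for fixed $v_*$, the image of
$de\,dv$ under $(e,v)\mapsto v'-v_*$ is $C\sn^{-d}$ times Lebesgue measure. Apply
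H\"older's inequality to
\[
FGH=(F^{p_1}G^{p_2})^{1/2}(F^{p_1}H^2)^{1/p_2'}(G^{p_2}H^2)^{1/p_1'}
\]
and integrate in $\vartheta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bil}]
Write $f_L=\|P_Lf\|_Z$ and $f_L^w=\|P_Lf\|_{Z_w}$, and similarly for $g$. By the first
condition in \eqref{eq:weight}, the operators $P_N$ are uniformly bounded, and
Bernstein's inequalities hold, with the weight $w$ inserted. By Minkowski's
inequality this remains true for functions with values in $L^p_v$.

\textbf{Gain term.} Let $1/\tilde p=1-\theta$. Since $1\le\tilde p\le p$, we have
$\|\jp v^{-\beta}G\|_{L^{\tilde p}}\lesssim\|G\|_{L^p}$. Use Lemma \ref{lem:young} with
$(p_1,p_2,\lambda)=(p,\tilde p,1)$ and $(\tilde p,p,\cs^\beta)$. The angular integrals
converge because $d\theta<1$, $d/r<d-1$ and $d/r<\beta$. We obtain
\[
\Big\|\iint\frac{\Sigma^\beta}{\jp{v'}^\beta\jp{v_*'}^\beta}F(v')G(v_*')
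\,d\omega\,dv_*\Big\|_{L^2_v}\lesssim\|F\|_{L^p}\|G\|_{L^p}.
\]
By \eqref{eq:weight}, at each $(t,x)$,
\[
\|wQ^+(f,g)\|_{L^2_v}\lesssim\|wf\|_{L^p_v}\|\jp v^\beta g\|_{L^p_v}
+\|\jp v^\beta f\|_{L^p_v}\|wg\|_{L^p_v}.
\]
Since $d(\frac1r-\theta)=s_*-\frac12+\kappa$, Bernstein's inequality and
\eqref{eq:str} give
\begin{equation}\label{eq:bern}
\|wP_Kg\|_{L^q_IL^{1/\theta}_xL^p_v}\lesssim K^{s_*-1/4}g_K^w .
\end{equation}
Use this for the factor of lower frequency, and \eqref{eq:str} for the other. As
$\frac1r+\theta=\frac12$ and $1-\frac2q=\kappa$,
\begin{equation}\label{eq:G}
\|Q^+(P_Lf,P_Kg)\|_{\N_w}\lesssim|I|^\kappa\min(K,L)^{s_*-1/4}(f_L^wg_K+f_Lg_K^w).
\end{equation}

\textbf{Loss term.} Let $\nu_K=\nu[P_Kg]$. By the definition of $A$, uniformly in $v$,
\[
\|\nu_K\|_{L^2_IL^\infty_x}+K^{-1}\|\nabla_x\nu_K\|_{L^2_IL^\infty_x}\lesssim K^{s_*}g_K,
\qquad\|\nu_K\|_{L^2_IL^2_x}\lesssim K^{-1/2}g_K\quad(K\ge2).
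\]
The first bound includes $K=1$, since $|\xi|^{-1}$ is locally integrable. We bound the
$L^1_IL^2_{x,v}$ norm by $|I|^{1/2}$ times the $L^2_vL^2_{t,x}$ norm, and put $wP_Lf$ in
$L^2_vL^\infty_IL^2_x$. Bernstein's inequality at the lowest frequency gives
\begin{equation}\label{eq:L}
\|P_NQ^-(P_Lf,P_Kg)\|_{\N_w}\lesssim|I|^{1/2}\min(K,L,N)^{d/2}K^{-1/2}f_L^wg_K .
\end{equation}
The same holds with $P_N$ and $N$ deleted. The mean value theorem gives
\begin{equation}\label{eq:C}
\|[P_N,\nu_K]P_Lf\|_{\N_w}\lesssim|I|^{1/2}(K/N)K^{s_*}f_L^wg_K .
\end{equation}

\textbf{Summation.} The term $P_NQ^\pm(P_Lf,P_Kg)$ vanishes outside the three regions
in the table. By \eqref{eq:G}, \eqref{eq:L} and the hypotheses on the exponents, its
$\N$ norm times $N^s$ is at most $C(L^{s_1}f_L)(K^{s_2}g_K)$ times the entry shown.
\[
\begin{array}{l|c|c}
&Q^+&Q^-\\\hline
\text{(I)}\ \ K\le N/8,\ L\sim N&|I|^\kappa K^{-1/4}
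 &|I|^{1/2}(K/N)^{s_1-s}K^{s+s_*-s_1-s_2}\\
\text{(II)}\ \ L\le N/8,\ K\sim N&|I|^\kappa L^{-1/4}&|I|^{1/2}(L/N)^{1/2}\\
\text{(III)}\ \ K,L>N/8,\ K\sim L&|I|^\kappa K^{-1/4}&|I|^{1/2}(N/K)^{d/2}
\end{array}
\]
Each entry defines a bounded map $\ell^2\times\ell^2\to\ell^2$. The one exception is the
entry for $Q^-$ in region (I) when both its exponents vanish, that is, when
$(s_1,s_2)=(s,s_*)$. This proves \eqref{eq:loss} and the first part of
\eqref{eq:gain}. For the second part, assign $s_1$ to the weighted factor in each term
of \eqref{eq:G}.

For \eqref{eq:comm}, the terms with $K\le N/8$ have $L\sim N$ and are summed by
\eqref{eq:C}. For $K>N/8$ we expand the commutator. The part $P_N(\nu_Kf)$ involves
only regions (II) and (III), where we take $s_1=s$ and $s_2=\max(s,s_*)$. The part
$\nu_KP_Nf$ is $O(|I|^{1/2}(N/K)^{d/2}K^{s_*}g_Kf_N^w)$, which is summable in $K$.

For \eqref{eq:tame}, use the same decomposition with $g=f$. In region (II), use
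$L^{s_*}f_L\le\|f\|_{s_*}$ and sum in $L$. In all other terms, use
$K^{s_*}f_K\le\|f\|_{s_*}$ and sum in $K$. The remaining factor always has frequency at
least $N/8$.
\end{proof}

\section{Proof of Lemma \ref{lem:avg}}\label{app:B}

\textbf{Bounds along characteristics.} Since $V\in L^2_IL_x^{2d/(d-1)}$, the function
$\nu^\sharp$ is integrable in $t$ for almost every $(x,v)$. Let
$U=|g^\sharp(t_0)|+\int_I|F^\sharp|\,dt$. From
$\partial_tg^\sharp+\nu^\sharp g^\sharp=F^\sharp$ and $\nu\ge0$ we get
\begin{equation}\label{eq:diss}
|g^\sharp|\le U,\qquad\int_I\nu^\sharp|g^\sharp|^2\,dt\le U^2 .
\end{equation}
The first inequality gives the bound for $\|g\|_{D_w}$.

\textbf{Duality.} Let $\phi(t,x)$ have spatial Fourier transform in
$C_c^\infty(I\times(\R^d\setminus0))$, with $\|\phi\|_{L^2_I\dot H^{-1/2}}=1$. Put
\[
\psi(t,x,v)=\int_t^{t_1}\phi(\tau,x+(\tau-t)v)\,d\tau,\qquad
n(t,x)=\int|\psi|^2\jp v^{-2\beta}dv .
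\]
Then $\T\psi=-\phi$ and $\psi(t_1)=0$. For $|a|\le1$ with compact support,
\[
\iiint ag\phi=\iint a\,g(t_0)\psi(t_0)+\iiint a(F-\nu g)\psi .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:diss} and $\nu\le V$, this is at most
\[
\big(\|g(t_0)\|_{H^{0,\beta}}+\|F\|_\N\big)
\Big[\sup_t\Big(\int n\,dx\Big)^{1/2}+\Big(\iint Vn\,dx\,dt\Big)^{1/2}\Big].
\]
The support condition on $a$ is removed by \eqref{eq:str} and dominated convergence.
It remains to show
\begin{equation}\label{eq:n}
\sup_t\int n\,dx\lesssim1,\qquad
\iint Vn\,dx\,dt\lesssim|I|^{1/4}\|V\|_{L^2_I\mathcal H}.
\end{equation}

\textbf{The velocity integral.} Write
$\jp v^{-2\beta}=C\int_0^\infty\lambda^{\beta-1}e^{-\lambda}e^{-\lambda|v|^2}d\lambda$.
Its Fourier transform is the positive function
\[
\mathcal G(y)=C\int_0^\infty\lambda^{\beta-1-d/2}e^{-\lambda-|y|^2/4\lambda}\,d\lambda .
\]
The integral of $\mathcal G$ over a line at distance $\varrho$ from the origin is
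\begin{equation}\label{eq:line}
C\int_0^\infty\lambda^{\beta-s_*-1}e^{-\lambda-\varrho^2/4\lambda}\,d\lambda
\lesssim e^{-\varrho/2},
\end{equation}
because $\beta>s_*$. The next two Fourier computations are justified by carrying them
out for each Gaussian and then integrating in $\lambda$. First,
\[
\int n\,dx\lesssim\iiint|\hat\phi(\tau,\xi)||\hat\phi(\tau',\xi)|\,
\mathcal G((\tau-\tau')\xi)\,d\tau\,d\tau'\,d\xi
\lesssim\iint\frac{|\hat\phi|^2}{|\xi|}\lesssim1 .
\]
Second, $\int Vn\,dx$ is bounded by a constant times
\[
\int|\hat V(t,\xi'-\xi)|\,|\hat\phi(\tau,\xi)||\hat\phi(\tau',\xi')|\,
\mathcal G\big((\tau-t)\xi-(\tau'-t)\xi'\big)\,d\tau\,d\tau'\,d\xi\,d\xi' .
\]
We insert
\[
2|\hat\phi(\tau,\xi)||\hat\phi(\tau',\xi')|\le
\frac{|\xi'|^{1/2}}{|\xi|^{1/2}}|\hat\phi(\tau,\xi)|^2
+\frac{|\xi|^{1/2}}{|\xi'|^{1/2}}|\hat\phi(\tau',\xi')|^2 .
\]
The two terms contribute equally, by symmetry. In the first, integrate in $\tau'$ using
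\eqref{eq:line}, and then apply the Cauchy--Schwarz inequality in $\xi'$. This gives
\begin{equation}\label{eq:schur}
\int Vn\,dx\lesssim\|V(t)\|_{\mathcal H}\iint\frac{|\hat\phi(\tau,\xi)|^2}{|\xi|}\,
\mathcal J(|\tau-t|,\xi)^{1/2}\,d\tau\,d\xi,
\end{equation}
where
\[
\mathcal J(\sigma,\xi)=\int\frac{|\xi|}{|\xi'|}\,
\frac{e^{-\sigma\operatorname{dist}(\xi,\R\xi')}}{|\xi'-\xi|\jp{\xi'-\xi}^{d-1}}\,d\xi' .
\]

\textbf{The frequency integral.} The region $|\xi'|\le|\xi|/2$ contributes at most
$C|\xi|^{1-d}\int_{|\xi'|\le|\xi|}|\xi'|^{-1}d\xi'\lesssim1$. The region
$|\xi'|\ge2|\xi|$ contributes at most
$C|\xi|\int_{|\xi'|\ge|\xi|}|\xi'|^{-d-1}d\xi'\lesssim1$. In the remaining region, the
part with $|\xi'-\xi|\le1$ contributes $O(1)$. For the rest, let $y$ be the component of
$\xi'-\xi$ orthogonal to $\xi$. Then
$\operatorname{dist}(\xi,\R\xi')=|\xi||y|/|\xi'|\ge|y|/2$. Integrating out the component
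parallel to $\xi$, we find
\[
\mathcal J(\sigma,\xi)\lesssim1+\int_{\R^{d-1}}\jp y^{1-d}e^{-\sigma|y|/2}\,dy
\lesssim\log(2+1/\sigma).
\]
Finally, $\int_I\log(2+|\tau-t|^{-1})\,dt\lesssim|I|^{1/2}$. Integrating
\eqref{eq:schur} in $t$ and applying the Cauchy--Schwarz inequality proves
\eqref{eq:n}. \qed

\section{Proof of Theorem \ref{thm:prop}(iii) when $s=\alpha=s_*$}\label{app:C}

We keep the notation of Section \ref{ssec:v}. In this case \eqref{eq:loss} is not
available. However, regularity of $f^\sharp$ in $v$ produces dispersion, as in the
vector field method \cite{Sm}. This leads to a logarithmic substitute of the kind
introduced by Brezis and Gallouet \cite{BG}.

\begin{lemma}
Let $c=\min(\frac18,\frac\ell4)$. For every $K_0\ge2$,
\begin{equation}\label{eq:BG}
\|Q^-(F,G)\|_{\N^{s_*}}\lesssim\|G\|_{s_*}\Big(\sqrt{|I|\log K_0}\,\|F\|_{s_*}
+K_0^{-c}\sup_{J\ge1/2}J^\ell\|R_JF\|_{s_*}\Big).
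\end{equation}
\end{lemma}

\begin{proof}
Only region (I) of Appendix \ref{app:A} needs attention. The terms with $K\le K_0$ give
the first summand, by \eqref{eq:L} and the Cauchy--Schwarz inequality.

For $J\ge1$, Minkowski's inequality in $v$ and Young's inequality in $x$ give
\[
\|\jp v^\beta\Pi_Ju(t)\|_{L^r_xL^2_v}\lesssim(J/t)^{1/q}\|u(t)\|_{H^{0,\beta}} .
\]
We have $|\nu[P_KG]|\lesssim\|\jp v^\beta P_KG\|_{L^p_v}$, and $t^{-1/q}$ is bounded in
$L^{q'}(I)$ since $q>2$. So \eqref{eq:bern} gives
\[
\|Q^-(\Pi_Ju,P_KG)\|_\N\lesssim J^{1/2}K^{-1/4}\|u\|_Z\|G\|_{s_*}.
\]
For $K>K_0$, choose $J\sim K^{1/4}$ and split $F=\Pi_JF+R_JF$. Use the last estimate for
the first part and \eqref{eq:L} for the second. This value of $K$ then contributes at
most $C\|G\|_{s_*}(K^{-1/8}\|F\|_{s_*}+\|R_JF\|_{s_*})$. Now sum over $K>K_0$, recalling
that $R_{1/2}=1$.
\end{proof}

Constants may now depend on $T$, $\ell$ and the norm of $f$ in $X^{s_*,\beta}_T$. Assume
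first that $f$ is regular and that $\jp{\nabla_v}^\ell f^\sharp\in H^\infty$ at the
initial time. By Section \ref{ssec:v}, applied with a larger $\alpha$, the quantities
\[
E=2+\Big(\sum_{J\ge1/2}J^{2\ell}e_J^2\Big)^{1/2},\qquad
E_0=2+\Big(\sum_{J\ge1/2}J^{2\ell}d_J^2\Big)^{1/2}
\]
are finite. By dominated convergence, $E$ is continuous in $t_1$.

We estimate \eqref{eq:RJ} again. The gain terms are $O(|I|^\kappa e_{J/4})$ as before.
For the two loss terms in the first line, \eqref{eq:BG} with $K_0=E^{2/c}$ gives the
bound $C(\sqrt{|I|\log E}+E^{-1})e_{J/4}$. For the second line, \eqref{eq:mvt} and
\eqref{eq:BG} with $K_0=(EJ^{\ell+1})^{1/c}$ give
\[
C\gamma_J\big(\sqrt{|I|\log(EJ)}\;e_{J/4}+J^{-\ell-1}\big),\qquad
\gamma_J=\sum_{1/2\le L\le J/4}\frac LJe_L\lesssim\min(1,EJ^{-c}).
\]
Treating $J\le E^{2/c}$ and $J>E^{2/c}$ separately, we see that
$\gamma_J\sqrt{\log(EJ)}\lesssim\sqrt{\log E}$. So \eqref{eq:lin} and summation in $J$
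yield
\[
E\le CE_0+C\big(|I|^\kappa+\sqrt{|I|\log E}\big)E .
\]
By continuity in $t_1$, we get $E\le2CE_0$ whenever $|I|\le c'/\log E_0$, for a small
$c'>0$. On iteration, $E_0$ grows by at most a fixed factor at each step. The $n$-th
step therefore has length at least $c''/(n+\log E_0)$, where $E_0$ now denotes the
initial value. These lengths have infinite sum. Hence
$\sum J^{2\ell}e_J^2$, computed on the whole time interval, is bounded in terms of the
initial value of $E_0$.

For general $f$, work on one interval of local existence at a time. At its left
endpoint, approximate $f^\sharp$ by non-negative functions in $C_c^\infty$, in the norm
$\|\jp{\nabla_v}^\ell\cdot\|_{H^{s_*,\beta}}$. By Theorem \ref{thm:lwp}, whose proof does
not use Theorem \ref{thm:prop}(iii), the corresponding regular solutions converge to
$f$ in $X^{s_*,\beta}$. Fatou's lemma gives $\sum J^{2\ell}e_J^2<\infty$ for $f$, and we
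conclude as in Section \ref{ssec:v}. \qed

\begin{thebibliography}{99}

\bibitem{ACG} R. Alonso, E. Carneiro and I. M. Gamba, \emph{Convolution inequalities
for the Boltzmann collision operator}, Comm. Math. Phys. 298 (2010), 293--322.

\bibitem{Ar} D. Ars\'enio, \emph{On the global existence of mild solutions to the
Boltzmann equation for small data in $L^D$}, Comm. Math. Phys. 302 (2011), 453--476.

\bibitem{BG} H. Brezis and T. Gallouet, \emph{Nonlinear Schr\"odinger evolution
equations}, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{CP} F. Castella and B. Perthame, \emph{Estimations de Strichartz pour les
\'equations de transport cin\'etique}, C. R. Acad. Sci. Paris S\'er. I 322 (1996),
535--540.

\bibitem{CDP1} T. Chen, R. Denlinger and N. Pavlovi\'c, \emph{Local well-posedness for
Boltzmann's equation and the Boltzmann hierarchy via Wigner transform}, Comm. Math.
Phys. 368 (2019), 427--465.

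\bibitem{CDP2} T. Chen, R. Denlinger and N. Pavlovi\'c, \emph{Moments and regularity
for a Boltzmann equation via Wigner transform}, Discrete Contin. Dyn. Syst. 39 (2019),
4979--5015.

\bibitem{CDP3} T. Chen, R. Denlinger and N. Pavlovi\'c, \emph{On an $L^2$ critical
Boltzmann equation}, arXiv:2207.07820.

\bibitem{CGSZ} X. Chen, Y. Guo, S. Shen and Z. Zhang, \emph{Sharp $H^s_x$ ill-posedness
of the hard-sphere Boltzmann equation}, arXiv:2606.01331.

\bibitem{CH} X. Chen and J. Holmer, \emph{Well/ill-posedness bifurcation for the
Boltzmann equation with constant collision kernel}, arXiv:2206.11931.

\bibitem{CSZ1} X. Chen, S. Shen and Z. Zhang, \emph{Well/ill-posedness of the Boltzmann
equation with soft potential}, arXiv:2310.05042.

\bibitem{CSZ2} X. Chen, S. Shen and Z. Zhang, \emph{Sharp global well-posedness and
scattering of the Boltzmann equation}, arXiv:2311.02008.

\bibitem{ET} D. E. Edmunds and H. Triebel, \emph{Function Spaces, Entropy Numbers,
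Differential Operators}, Cambridge University Press, 1996.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of
the moments of the solution of a transport equation}, J. Funct. Anal. 76 (1988),
110--125.

\bibitem{HLPZ} X. Hu, S. Liu, H. Peng and Y. Zhou, \emph{Low-regularity global
well-posedness for the Boltzmann equation near vacuum}, arXiv:2604.04526.

\bibitem{KS} S. Kaniel and M. Shinbrot, \emph{The Boltzmann equation. I. Uniqueness and
local existence}, Comm. Math. Phys. 58 (1978), 65--84.

\bibitem{KT} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the
Benjamin--Ono equation in $H^s(\mathbb R)$}, Int. Math. Res. Not. (2003), 1449--1464.

\bibitem{Ni} A. Niesdroy, \emph{Global well-posedness of the Boltzmann equation via
bilinear estimates}, arXiv:2607.10143.

\bibitem{Sm} J. Smulevici, \emph{Small data solutions of the Vlasov--Poisson system and
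the vector field method}, Ann. PDE 2 (2016), Art. 11.

\end{thebibliography}

\end{document}
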